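\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exam}[prop]{Example}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Hess}{\operatorname{Hess}}

\title{Translated tori of order at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suciu asked whether the translated components of positive dimension in the
characteristic variety of a line arrangement all come from multinets. Liu and
Xie showed that they do not, because a multiple fiber of the corresponding
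pencil may contain a curve other than a line. We prove that this cannot happen
for a fiber of multiplicity at least five. Hence the pencil of a component
translated by a character of order at least five is the pencil of a multinet.
We also obtain the sharp bound $(n-2)/3$ for the multiplicity of such a fiber,
where $n$ is the number of lines. Both results follow from an inequality for
the inflection points of members of a pencil over a hyperbolic orbifold.
\end{abstract}

\section{Introduction}

A theorem of Arapura \cite{Arapura} describes the families of rank one local
systems with non-zero first cohomology in terms of maps onto curves. Let $\A$
be an arrangement of $n$ lines in the complex projective plane, let $U_\A$ be
its complement and let
$$V(\A)=\{\chi\in {\rm Hom}(\pi_1(U_\A),\C^*)\mid H^1(U_\A,\C_\chi)\ne 0\}$$
be the characteristic variety. An irreducible component $W$ of $V(\A)$ of
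positive dimension is a translate of a subtorus by a torsion character, and it
is induced by a pencil of plane curves. We call the least $k\ge 1$ with
$1\in W^k$ the {\it order} of $W$. The components of order one correspond to
the pencils having at least three members which are unions of lines. These
pencils are equivalent to the combinatorial structures known as multinets
(cf.\ \cite{LY}, \cite{FY}).

Components of order two were discovered by Suciu \cite{Suciu1}, and components
of every order by Cohen \cite{Cohen}. Such a component requires a pencil with
a multiple fiber, that is an identity
\begin{equation}\label{identity}
F_1-F_2=L\cdot G^m,\qquad m\ge 2,
\end{equation}
in which $F_1,F_2,L$ are products of equations of lines of $\A$ and $F_1,F_2$
are coprime. If $G$ also splits into linear factors, then (\ref{identity}) is
a multinet on a larger arrangement and the component is obtained from it by
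deleting lines. The case of one deleted line is the pointed multinet
construction of Denham and Suciu \cite{DS}, and Suciu asked whether it
accounts for all translated components of positive dimension
\cite[Problem 3.12]{Suciu2}. Liu and Xie \cite{LX} gave a counterexample, in
which $G$ has an irreducible factor of degree greater than one. They point to
such factors as one of the difficulties in the open problem of deciding
whether the translated components are determined by the intersection lattice.

Here we show that this phenomenon is confined to small multiplicities:
{\it if $m\ge 5$, then $G$ in (\ref{identity}) is a product of linear forms.}
No assumption is made on the degree, on the singularities of $G$ or on the
exponents in $F_1,F_2,L$. It follows that the pencil of a component $W$ of
order $k\ge 5$ is always the pencil of a multinet, and that $W$ for odd $k$,
and $W^2$ for all $k\ge5$, is obtained from a multinet by deleting lines
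(theorem \ref{translated}). For odd orders $k\ge 5$ this answers Suciu's
question affirmatively, in the form in which several lines may be deleted.
We also prove that a fiber of multiplicity $m\ge 5$ requires at least $3m+2$
lines, and that with fewer than $9m/2$ lines the only possibility is the
monomial pencil used by Cohen (theorem \ref{bound}). In that range the
components are determined by the intersection lattice.

The closest earlier results are those of Pereira and Yuzvinsky \cite{PY},
Stipins \cite{Stipins} and Yuzvinsky \cite{Yuz}, and the use of inflection
points in the study of these pencils is due to them. They bound the
{\it number} of members which are unions of lines; \cite{PY} and \cite{Yuz}
also admit members made of lines and non-reduced curves. We know of no earlier
bound for the {\it multiplicity} of a multiple fiber containing such a curve.
To obtain one, we count the inflection points of that curve itself. The
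homotheties centered at a base point preserve all lines through it, and we
show that they therefore preserve the pencil to a high order. Every branch of
a member is then very close to its tangent line, and this costs more
inflection points than the Hessian can supply.

Our solution of the problem is not complete. For order two the conclusion is
false, and we do not decide the orders three and four. Nor do we prove
combinatorial invariance outside of the range mentioned above.

The paper is organized as follows. Section 2 states the main theorem, for
pencils over an arbitrary hyperbolic orbifold, and recalls the known results
which we use. The main theorem is proved in section 3. In section 4 we apply
it to characteristic varieties, and in section 5 we bound the multiplicities
in terms of the number of lines. The last section contains examples and
remarks on the remaining cases.

\section{Preliminaries.}

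\subsection{Marked pencils}

A {\it pencil} of degree $N\ge 1$ is a two-dimensional space of complex
ternary forms of degree $N$ without a common factor. Its {\it members} are its
non-zero elements up to scalars, and its {\it base points} are their common
zeros in $\PP^2$. The {\it non-linear part} of a member is the product of its
distinct irreducible factors of degree greater than one, each taken once. A
member without such factors is called {\it completely reducible}.

\begin{dfn}
A marking of a pencil consists of distinct members $F_1,\dots,F_s$ and of
numbers $k_1,\dots,k_s\in\{2,3,\dots\}\cup\{\infty\}$ such that each
irreducible factor of $F_a$ of degree greater than one occurs in $F_a$ with
multiplicity at least $k_a$. The marking is hyperbolic if
$$\varepsilon=s-2-\sum_{a=1}^s\frac1{k_a}>0 .$$
\end{dfn}

\noindent In particular $k_a=\infty$ means that $F_a$ is completely reducible.
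The following theorem, proved in section 3, is our main result.

\begin{theo}\label{main}
In a pencil with a hyperbolic marking, every marked member $F_a$ with
$k_a\varepsilon>3$ is completely reducible.
\end{theo}

\begin{coro}\label{fermat}
Let $F_1,F_2,F_3$ be coprime forms of the same positive degree, in any number
of variables, such that $F_1+F_2+F_3=0$. Assume one of the following.

(i) $F_1$ and $F_2$ are products of linear forms, and the non-linear
irreducible factors of $F_3$ have multiplicity at least $5$.

(ii) The non-linear irreducible factors of all three forms have multiplicity
at least $7$.

\noindent Then all three forms are products of linear forms.
\end{coro}

Indeed, for binary forms there is nothing to prove. Otherwise we restrict to a
general plane. By Bertini's theorem the irreducible factors remain irreducible
and distinct. Theorem \ref{main} applies to the markings $(\infty,\infty,5)$
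and $(7,7,7)$, for which $k_a\varepsilon=4$ whenever $k_a$ is finite.

\subsection{Orbifold pencils and characteristic varieties}\label{orbifold}

An {\it orbifold pencil} on $U_\A$ is a surjective morphism
$\phi:U_\A\rightarrow \PP^1-B$ with connected general fiber, where $B$ is a
finite set. It is given by a pencil whose general member is irreducible. The
members over the points of $B$ consist of lines of $\A$. For $c\notin B$ let
$m_c$ be the greatest common divisor of the multiplicities of those components
of the member over $c$ which are not lines of $\A$. If $m_c\ge2$, we call this
member a {\it multiple fiber} of multiplicity $m_c$. Let $C$ be the finite set
of such points $c$. Any collection of members over points of $B\cup C$ is a
marking, if we assign $\infty$ to the points of $B$ and $m_c$ to $c\in C$.

The characters of the orbifold fundamental group of the target form the group
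$$T_\phi=\Bigl\{(\tau_c)\in(\C^*)^{B\cup C}\ \Bigm|\ \prod_c\tau_c=1,\ \
\tau_c^{m_c}=1\ \ {\rm for}\ c\in C\Bigr\}.$$
Pull back by $\phi$ embeds $T_\phi$ into
$\Char(U_\A)={\rm Hom}(\pi_1(U_\A),\C^*)$. The character $(\tau_c)$ takes the
value $\tau_c^{\mu}$ on the meridian of a line which has multiplicity $\mu$ in
the member over $c\in B\cup C$, and the value $1$ on the other meridians.

\begin{theo}\label{structure}
{\rm (\cite{Arapura}, \cite{Dimca}, \cite{ACM})}
The irreducible components of $V(\A)$ of positive dimension are the connected
components of the groups $T_\phi$, where $\phi$ runs through the orbifold
pencils with $|B|\ge 2$, with the exception of the identity component when
$|B|=2$.
\end{theo}

\noindent A connected component $W$ of $T_\phi$ is specified by the roots of
unity $\tau_c$, $c\in C$. The order of $W$ is the least common multiple of
their orders.

\subsection{Multinets and deletion}

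Falk and Yuzvinsky \cite{FY} showed that the lines of three or more completely
reducible members of a pencil with irreducible general member form a multinet,
and that every multinet arises in this way. We shall therefore call a pencil
with irreducible general member and at least three completely reducible
members a {\it multinet pencil}.

If $\B\supset\A$ is a larger arrangement, then $\Char(U_\A)$ is the subgroup
of $\Char(U_\B)$ formed by the characters which are trivial on the meridians
of the new lines.

\begin{dfn}
A component $W$ of $V(\A)$ of positive dimension is obtained from a multinet
by deletion if there are an arrangement $\B\supset\A$ and an irreducible
component $T$ of $V(\B)$ containing $1$ such that $W$ is a connected component
of $T\cap\Char(U_\A)$.
\end{dfn}

\subsection{The Hessian}\label{hessian}

Let $\Gamma$ be a reduced plane curve of degree $g$ which contains no line. We
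denote its equation by the same letter. Its Hessian has degree $3(g-2)$. On a
branch $y=y(x)$ of $\Gamma$ in an affine chart one has the classical identity
$$\Hess\Gamma=\pm(g-1)^2\,\Gamma_y^3\,y''.$$
In particular the Hessian vanishes on no component of $\Gamma$.

Let the origin $p$ be a point of multiplicity $b$ on $\Gamma$, and suppose
that the line $x=0$ is not tangent to $\Gamma$ at $p$. Near $p$ the equation
of $\Gamma$ is a unit times $\prod_{i=1}^b(y-y_i(x))$, where the $y_i$ are
distinct Puiseux series of order at least one. We normalize orders by
$\ord x=1$. The local intersection number is then
\begin{equation}\label{localnumber}
(\Gamma\cdot\Hess\Gamma)_p=
\sum_{i=1}^b\Bigl(\ord y_i''+3\sum_{j\ne i}\ord(y_i-y_j)\Bigr).
\end{equation}

\section{Inflection at the base points.}

This section is devoted to the proof of theorem \ref{main}. We fix a pencil of
degree $N$ with a hyperbolic marking. When working at a base point $p$, we use
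affine coordinates $x,y$ centered at $p$ and regard the members as polynomials
in $x,y$. On the blow up of $p$ we use the chart $(x,w)$ with $y=xw$. The
exceptional curve $E$ is given by $x=0$, and the lines through $p$ visible in
this chart are given by $w={\rm const}$.

\bigskip

\noindent {\it Step 1. At a base point $p$ all members have the same
multiplicity $e_p$, and two distinct members have no common tangent line.}

\bigskip

\noindent Let $t$ be a ratio of two distinct members, chosen so that the
values $c_1,\dots,c_s$ corresponding to the marked members are finite. Let
$M$ be a positive integer divisible by all finite $k_a$. We use the orbifold
differential (cf.\ \cite{Campana})
$$\eta=(dt)^M\prod_{a=1}^s(t-c_a)^{-M(1-1/k_a)} .$$
On the $t$-line it is holomorphic away from the $c_a$, and it vanishes at
$t=\infty$ to order $M\varepsilon>0$.

We claim that $t$ has no point of indeterminacy on $E$. Let $q\in E$. After a
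linear change of coordinates, $q$ is the point $x=w=0$. Near $q$ write the
pull back of $\eta$ as
$$\eta=\sum_{i=0}^M h_i(x,w)\Bigl(\frac{dx}x\Bigr)^i
\Bigl(\frac{dw}w\Bigr)^{M-i}$$
with meromorphic coefficients. Let us check that the $h_i$ have no pole along
any irreducible germ of curve $Z$ through $q$. This is clear unless $t$ is
identically equal to some $c_a$ on $Z$. In that case, near a general point of
$Z$,
$$\eta={\rm unit}\cdot(t-c_a)^{M/k_a}\Bigl(\frac{dt}{t-c_a}\Bigr)^M .$$
If $Z$ is contained in $xw=0$, then $dt/(t-c_a)$ is a combination of $dx/x$
and $dw/w$ with holomorphic coefficients there, and we are done. Otherwise $Z$
is a branch of the proper transform of a non-linear component of $F_a$. Then
$t-c_a$ vanishes on $Z$ to some order $\mu\ge k_a$, and $\eta$ has order
$M(\mu/k_a-1)\ge 0$ along $Z$. Thus the $h_i$ are holomorphic at $q$.

Suppose that $t$ is indeterminate at $q$. Then a curve of poles of $t$ passes
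through $q$. All $h_i$ vanish on this curve, so $h_i(q)=0$. Resolve the
indeterminacy by blow ups over $q$. The function $t$ is non-constant on one of
the new exceptional curves, say $E'$. At a general point of $E'$ we have local
coordinates $u,t$, where $u=0$ is an equation of $E'$, and $x,w$ are powers of
$u$ multiplied by units. Hence $dx/x$ and $dw/w$ are holomorphic combinations
of $du/u$ and $dt$. Since the $h_i$ vanish on $E'$, so does the coefficient of
$(dt)^M$ in $\eta$. But by the definition of $\eta$ this coefficient is a
unit. The contradiction proves the claim.

So $t$ is a morphism near $E$. It is not constant on $E$, for otherwise it
would be defined at $p$. Hence the ratio of any two members has order zero
along $E$, which means that the members have the same multiplicity at $p$.
Near $E$ their proper transforms are the fibers of $t$. These are disjoint,
which is the assertion about the tangents.

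By B\'ezout's theorem we obtain, for every curve $\Gamma$ contained in a
member,
\begin{equation}\label{bezout}
\sum_p e_p^2=N^2,\qquad \sum_p e_p\mult_p\Gamma=N\deg\Gamma .
\end{equation}
Here and below the sums are taken over the base points.

\bigskip

Let $\beta_p$ be the sum of the multiplicities at $p$ of the non-linear parts
of $F_1,\dots,F_s$, and put
$$\nu_p=(s-2)e_p-\beta_p .$$
The non-linear part of $F_a$ has multiplicity at most $e_p/k_a$ at $p$.
Therefore
\begin{equation}\label{nu}
\nu_p\ge\varepsilon e_p>0 .
\end{equation}

\bigskip

\noindent {\it Step 2. Let $F,\widehat F$ be any two distinct members, and
write $F=x^{e_p}f(x,w)$ and $\widehat F=x^{e_p}\hat f(x,w)$. Near a point of
$E$ at which $\hat f\ne 0$ one has}
\begin{equation}\label{flat}
\frac{f(x,w)}{\hat f(x,w)}\equiv\frac{f(0,w)}{\hat f(0,w)}
\pmod{x^{\nu_p}} .
\end{equation}

\bigskip

\noindent Let $R=x\partial_x+y\partial_y$ be the generator of the homotheties
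centered at $p$, and let
$$J=\widehat F\cdot RF-F\cdot R\widehat F .$$
Up to a non-zero scalar the polynomial $J$ does not depend on the choice of
the two members, so we may compute it with $F=F_a$ for any $a$. If a
non-linear irreducible polynomial $G$ has multiplicity $\mu$ in $F_a$, then
$G^{\mu-1}$ divides $J$. If a line $\ell$ passing through $p$ has multiplicity
$\mu$ in $F_a$, then the full power $\ell^\mu$ divides $J$, because
$R\ell=\ell$. All these factors, for $a=1,\dots,s$, are pairwise coprime.
Hence $J$ vanishes at $p$ to order at least $se_p-\beta_p$.

In the chart $(x,w)$ the field $R$ becomes $x\partial_x$. Thus
$$x\partial_x\Bigl(\frac f{\hat f}\Bigr)=\frac{J(x,xw)}{x^{2e_p}\hat f^{\,2}}$$
is divisible by $x^{\nu_p}$, which gives (\ref{flat}).

\bigskip

\noindent {\it Step 3. Let $\Gamma$ be the non-linear part of any member $F$,
and let $b_p=\mult_p\Gamma$. Then}
\begin{equation}\label{localbound}
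(\Gamma\cdot\Hess\Gamma)_p\ge 3b_p(b_p-1)+b_p(\nu_p-1).
\end{equation}

\bigskip

\noindent Choose the coordinates so that $x=0$ is not tangent to $F$ at $p$.
We shall show that each of the $b_p$ summands in (\ref{localnumber}) is at
least $3(b_p-1)+\nu_p-1$. Fix a tangent line of $\Gamma$ at $p$. A
substitution $y\mapsto y+{\rm const}\cdot x$ does not change the summands, so
we may assume that this line is $y=0$. Let $y_i=xw_i(x)$, $1\le i\le c$, be
the Puiseux roots of $\Gamma$ having this tangent. The $w_i$ have positive
order, and they are non-zero since $\Gamma$ contains no line.

The Weierstrass polynomial of $f$ at $x=w=0$ is
$$P=w^{\mu_0}\prod_{i=1}^c(w-w_i)^{\mu_i}.$$
Here $\mu_0\ge0$ is the multiplicity of the line $y=0$ in $F$, and
$\mu_i\ge1$ is the multiplicity in $F$ of the component containing the $i$-th
root. Let $l$ be the degree of $P$. By step 1 we have $\hat f(0,0)\ne0$ for
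any other member. So (\ref{flat}) shows that $P$ is divisible by $w^l$ modulo
$x^{\nu_p}$. Since $P$ is monic of degree $l$, this means that
$P\equiv w^l \pmod{x^{\nu_p}}$. Newton's formulas now give
\begin{equation}\label{newton}
\ord\sum_{i=1}^c\mu_iw_i^{\,j}\ge\nu_p\qquad{\rm for\ all}\ j\ge1 .
\end{equation}

Let $\kappa=\min_i\ord w_i$, and let $\gamma_i$ be the coefficient of
$x^\kappa$ in $w_i$. The non-zero numbers $\gamma_i$ take at least one and at
most $c$ distinct values, and the sum of the $\mu_i$ belonging to each value
is positive. By Vandermonde's determinant,
$\sum_i\mu_i\gamma_i^{\,j}\ne0$ for some $j$ with $1\le j\le c$. For this $j$
the left side of (\ref{newton}) equals $j\kappa$. Hence
$$c\kappa\ge\nu_p .$$

For $i\le c$ we have $\ord y_i''\ge\kappa-1$. Moreover
$\ord(y_i-y_j)\ge1+\kappa$ for the other $c-1$ roots with the same tangent,
and $\ord(y_i-y_j)=1$ for the remaining roots of $\Gamma$. The $i$-th summand
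in (\ref{localnumber}) is therefore at least
$$3(b_p-1)+(3c-2)\kappa-1\ \ge\ 3(b_p-1)+c\kappa-1\ \ge\ 3(b_p-1)+\nu_p-1 .$$
This proves (\ref{localbound}).

\bigskip

\noindent {\it Step 4. The global count.}

\bigskip

\noindent Suppose that $\Gamma$ has degree $g>0$. By section \ref{hessian} we
may apply B\'ezout's theorem to $\Gamma$ and its Hessian. With
(\ref{localbound}) it gives
$$3g^2-6g\ \ge\ 3\sum_pb_p^2+\sum_pb_p(\nu_p-4).$$
On the other hand (\ref{bezout}) and the Cauchy--Schwarz inequality yield
$$g^2N^2=\Bigl(\sum_pe_pb_p\Bigr)^2\le N^2\sum_pb_p^2 .$$
We have thus proved the following statement.

\begin{prop}\label{inequality}
Let $\Gamma$ be the non-linear part of any member of a pencil with a
hyperbolic marking. If $g=\deg\Gamma>0$, then
\begin{equation}\label{global}
\sum_pb_p(4-\nu_p)\ \ge\ 6g+3\Bigl(\sum_pb_p^2-g^2\Bigr)\ \ge\ 6g .
\end{equation}
\end{prop}

Assume now that the marked member $F_a$ is not completely reducible. By
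(\ref{global}) its non-linear part passes through a base point $p$ with
$\nu_p\le3$. A component of multiplicity at least $k_a$ passes through $p$, so
$e_p\ge k_a$. By (\ref{nu}) we get $k_a\varepsilon\le\nu_p\le3$. This proves
theorem \ref{main}.

\section{Multiple fibers and translated components.}

We return to an arrangement $\A$ and to the notation of section
\ref{orbifold}.

\begin{prop}\label{fibers}
Let $\phi$ be an orbifold pencil on $U_\A$ with $|B|\ge2$. A multiple fiber of
multiplicity $m$ is completely reducible in each of the following cases:

(i) $m\ge5$;

(ii) $m\ge3$ and $\phi$ has another multiple fiber.
\end{prop}

\noindent {\it Proof.} In the first case use the marking $(\infty,\infty,m)$,
for which $m\varepsilon=m-1\ge4$. In the second case use
$(\infty,\infty,m,m')$, where $m'\ge2$ is the other multiplicity. Then
$m\varepsilon\ge\frac32m-1>3$. In both cases theorem \ref{main} applies.

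\begin{theo}\label{translated}
Let $W$ be an irreducible component of $V(\A)$ of positive dimension and of
order $k\ge5$, and let $\phi$ be its orbifold pencil. Then:

(i) $\phi$ is given by a multinet pencil;

(ii) the component $W^2$ is obtained from a multinet by deletion;

(iii) so is $W$ itself, if $k$ is odd or if $\phi$ has no multiple fiber of
multiplicity exactly two.
\end{theo}

\noindent {\it Proof.} Let $C'=\{c\in C\mid m_c\ge3\}$. The order $k$ divides
the least common multiple of the $m_c$. Hence $C'$ is not empty, and if $C$
consists of one point, then the multiplicity at this point is at least five.
By proposition \ref{fibers} all members over $C'$ are completely reducible.
Since $|B|\ge2$, this proves (i).

Let $\B$ be obtained by adding to $\A$ the lines of the members over $C'$.
Then $\phi$ restricts to an orbifold pencil
$\psi:U_\B\rightarrow\PP^1-(B\cup C')$, whose multiple fibers lie over
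$C-C'$. The identity component $T$ of $T_\psi$ is given by $\prod\tau_c=1$ and
$\tau_c=1$ for $c\in C-C'$. Since $|B\cup C'|\ge3$, it is a component of
$V(\B)$ by theorem \ref{structure}.

A character in $T$ belongs to $\Char(U_\A)$ if and only if $\tau_c^\mu=1$ for
each new line of multiplicity $\mu$ in the member over $c\in C'$. By the
definition of $m_c$, this says that $\tau_c^{m_c}=1$. Thus
$$T\cap\Char(U_\A)=\{(\tau_c)\in T_\phi\mid\tau_c=1\ {\rm whenever}\ m_c=2\}.$$
This subgroup is a union of connected components of $T_\phi$. It contains
$W^2$, and under either assumption of (iii) it contains $W$. Finally $W^2$ has
order at least three, so it is a component of $V(\A)$ by theorem
\ref{structure}.

\bigskip

Orbifold pencils with $|B|\le1$ do not produce components of positive
dimension. They do produce homomorphisms of $\pi_1(U_\A)$ onto Fuchsian
groups, and theorem \ref{main} applies to them as well.

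\begin{prop}\label{fuchsian}
Let $\phi$ be an orbifold pencil on $U_\A$ whose target has negative orbifold
Euler characteristic $2-|B|-\sum_{c\in C}(1-1/m_c)$. Then every multiple fiber
of multiplicity at least $25$ is completely reducible. If all $m_c$ are at
least $7$, then all multiple fibers are completely reducible and $\phi$ is
given by a multinet pencil.
\end{prop}

\noindent {\it Proof.} Mark all members over $B\cup C$. Then $-\varepsilon$ is
the orbifold Euler characteristic, and $s\ge3$. Fix a multiple fiber of
multiplicity $m$. The sum of the numbers $1-1/k_a$ over the other marked
members exceeds $1$, so it is at least $\frac12+\frac23$. Hence
$m\varepsilon\ge m/6-1$, which exceeds $3$ for $m\ge25$. If all $k_a\ge7$,
then $\varepsilon\ge\frac47$ and $k_a\varepsilon\ge4$ for all $a$.

\section{Multiplicities and the number of lines.}

The {\it monomial pencil} of degree $2m$ is given by the identity
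\begin{equation}\label{monomial}
y^m(x^m-z^m)-x^m(y^m-z^m)=z^m(x^m-y^m).
\end{equation}
Let ${\mathcal D}_m$ be the arrangement of the $3m+2$ lines
$$xy(x^m-z^m)(y^m-z^m)(x^m-y^m)=0 .$$
On its complement the pencil (\ref{monomial}) has a multiple fiber of
multiplicity $m$. This is the source of the components found in \cite{Suciu1}
and \cite{Cohen}. We shall show that the example is extremal.

The next lemma also follows from the bound on invariant lines of a foliation
in \cite{PY}. We deduce it from proposition \ref{inequality}.

\begin{lem}\label{lines}
Three completely reducible members of a multinet pencil of degree $N\ge2$
contain together at least $\frac32N+3$ distinct lines.
\end{lem}

\noindent {\it Proof.} Use the marking $(\infty,\infty,\infty)$, for which
$\nu_p=e_p$. Applying (\ref{global}) to a general member and using
(\ref{bezout}), we get $4\sum e_p\ge N^2+6N$. Let $d$ be the number of the
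lines, and let $d_p$ of them pass through $p$. By step 1 the pencil induces a
map of degree $e_p$ from the exceptional curve over $p$ to $\PP^1$. The
preimage of the three marked points consists of $d_p$ points, so
$d_p\ge e_p+2$ by the Riemann--Hurwitz formula. Summing (\ref{bezout}) over
the lines, we obtain
$$dN=\sum_pd_pe_p\ge N^2+2\sum_pe_p\ge\tfrac32N^2+3N .$$

\begin{theo}\label{bound}
Let $\A$ consist of $n$ lines. Let $\phi$ be an orbifold pencil on $U_\A$ with
$|B|\ge2$ which has a multiple fiber of multiplicity $m\ge5$. Then
$$n\ge3m+2 .$$
If $n<\frac92m$, then in suitable coordinates $\phi$ is given by the monomial
pencil (\ref{monomial}), and $\A$ contains ${\mathcal D}_m$ but not the line
$z=0$. In particular $n=3m+2$ only for $\A={\mathcal D}_m$.
\end{theo}

\noindent {\it Proof.} Let $F_1,F_2$ be two members over $B$, let $F_3$ be the
multiple fiber and let $N$ be the degree. We may assume $F_3=F_1-F_2$. By
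proposition \ref{fibers} the member $F_3$ is a union of lines. Those which do
not belong to $\A$ have multiplicity at least $m$, so there are at most $N/m$
of them. Let $H$ be one of them, and let $r$ be the number of base points on
$H$. Each of these points has $e_p\ge m$, so by (\ref{bezout})
$$N=\sum_{p\in H}e_p\ge rm .$$
If $r=1$, then all members are unions of $N$ concurrent lines, contrary to the
irreducibility of the general member. If $r\ge3$, then lemma \ref{lines} gives
$$n\ge\Bigl(\frac32-\frac1m\Bigr)N+3\ge\frac92m>3m+2 .$$

It remains to consider $r=2$. Let $H$ be the line $z=0$, with base points
$(0:1:0)$ and $(1:0:0)$ of multiplicities $e$ and $e'$. Every line of $F_1$ or
$F_2$ meets $H$ at a base point. In the chart $z=1$ we therefore have
$$F_1=P_1(x)Q_1(y),\qquad F_2=P_2(x)Q_2(y),$$
where $P_1,P_2$ are coprime of degree $e$ and $Q_1,Q_2$ are coprime of degree
$e'$. Put $f=P_1/P_2$ and $h=Q_2/Q_1$.

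By coprimality $F_3(x,y,1)$ has no factor depending on one variable only. For
general $x$ its roots in $y$ are the $e'$ distinct solutions of $h(y)=f(x)$,
and they are simple. So $F_3(x,y,1)$ is a product of $e'$ distinct linear
factors. By symmetry their number is also $e$. Hence $e=e'$, and $z$ has
multiplicity $N-e=e$ in $F_3$. The other lines of $F_3$ have multiplicity one
and so belong to $\A$. It follows that $m=e$.

Choose the coordinate $y$ so that one of these lines is $y=x$. Then $f=h$, and
the $m$ lines are the graphs of $m$ affine transformations preserving $f$.
Since $f$ has degree $m$, they form a group. A finite group of affine
transformations of $\C$ has a fixed point, which we take as the origin. The
group then consists of the multiplications by the $m$-th roots of unity. Hence
$f$ is a constant multiple of $(x^m-a)/(x^m-b)$ with $a\ne b$, and up to
scalars
\begin{gather*}
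F_1=(x^m-az^m)(y^m-bz^m),\qquad F_2=(x^m-bz^m)(y^m-az^m),\\
F_3=z^m(x^m-y^m).
\end{gather*}
If $ab\ne0$, then $n\ge5m$. Otherwise, after exchanging $F_1,F_2$ if necessary
and rescaling $z$, we have $a=1$ and $b=0$. This is the pencil
(\ref{monomial}), and $\A\supset{\mathcal D}_m$.

\begin{coro}\label{lattice}
Let $q\ge5$ be a prime power and let $\A$ consist of $n$ lines.

(i) If $V(\A)$ has a component of positive dimension whose order is divisible
by $q$, then $q\le(n-2)/3$. This bound is attained for each $q$.

(ii) If $q>2n/9$, then the components of positive dimension of order divisible
by $q$ are determined by the intersection lattice of $\A$, as subsets of the
torus of characters with the coordinates given by the meridians.
\end{coro}

\noindent {\it Proof.} The pencil of such a component has a multiple fiber
whose multiplicity $m$ is divisible by $q$. So (i) follows from theorem
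\ref{bound}, with equality for ${\mathcal D}_q$.

In (ii) we have $n<\frac92m$. The pencil is therefore (\ref{monomial}), for a
subarrangement ${\mathcal D}_m\subset\A$ whose line $z=0$ is not in $\A$. The
other members of this pencil have the form
$\alpha x^my^m+\beta y^mz^m+\gamma x^mz^m$ with $\alpha\beta\gamma\ne0$. They
are Cremona transforms of Fermat curves and so are reduced and irreducible. By
theorem \ref{structure} every such subarrangement with $q\mid m$ contributes
one component for each $m$-th root of unity $\zeta$ of order divisible by $q$.
On the meridians of the lines
$$y=0,\quad x^m=z^m,\quad x=0,\quad y^m=z^m,\quad x^m=y^m$$
the characters of this component take the values
$\tau_1^m,\ \tau_1,\ \tau_2^m,\ \tau_2,\ \zeta$, where $\tau_1\tau_2\zeta=1$.
They are trivial on the other meridians.

It remains to see that these subarrangements can be recognized from the
lattice. An arrangement with the lattice of ${\mathcal D}_m$ has three
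non-collinear points of multiplicities $m+1$, $m+1$, $m+2$. Taking them as the
coordinate points, we can write its lines as $x=0$, $y=0$ and
$$x=\sigma z\ \ (\sigma\in S),\qquad y=\sigma'z\ \ (\sigma'\in S'),\qquad
y=\lambda x\ \ (\lambda\in\Lambda),$$
where $S,S',\Lambda\subset\C^*$ have $m$ elements each. The triple points give
$\lambda S=S'$ for all $\lambda\in\Lambda$. So the stabilizer of $S$ in $\C^*$
has order $m$, and the three sets are cosets of it. The arrangement is thus
projectively equivalent to ${\mathcal D}_m$, with the same five groups of
lines. Finally $z=0$ is the line joining the two points of multiplicity $m+1$,
and the lattice of $\A$ shows whether it belongs to $\A$.

\section{Examples and Remarks}

\begin{exam}{\rm
The conclusion of theorem \ref{translated} fails for order two. The phenomenon
is the one found by Liu and Xie \cite{LX} in the double star arrangement. We
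write down equations for two concentric five-pointed stars, so that it can be
checked directly. For $\zeta=e^{2\pi i/5}$ put
$$F_c=\prod_{j=0}^4(cz-\zeta^jx-\zeta^{-j}y)
=c^5z^5-5c^3xyz^3+5c\,x^2y^2z-x^5-y^5 .$$
For $a=(1+\sqrt5)/2$ and $b=(1-\sqrt5)/2$ one has
$$F_a-F_b=5\sqrt5\,z\,(xy-z^2)^2 .$$
The general member is irreducible, because the degree is prime and one member
contains a smooth conic. So the eleven lines $zF_aF_b=0$ have a translated
component of order two, whose multiple fiber contains a conic.

This is not a multinet pencil. Every member other than $F_a-F_b$ meets $z=0$
in five distinct points. If it is completely reducible, then by the symmetry
of order five it equals some $F_c$. Comparing coefficients gives $c^3=2c+1$
and $c^5=5c+3$, and the only common roots of these equations are $a$ and $b$.

The conic contains five base points. For the marking $(\infty,\infty,2)$ each
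of them has $e_p=2$ and $b_p=\nu_p=1$. The first inequality in (\ref{global})
becomes the equality $15=12+3(5-4)$.
}\end{exam}

\begin{exam}{\rm
Both inequalities in (\ref{global}) can be equalities. For the Hesse pencil of
cubics with its four triangles marked, $\nu_p=2$ at the nine base points. For
a smooth member (\ref{global}) reads $18\ge18$, and step 3 recovers the fact
that the base points are flexes. The monomial pencil (\ref{monomial}) has
$m^2$ base points with $e_p=\nu_p=1$ and three with $e_p=\nu_p=m$. For a
general member the left side of (\ref{global}) is $3m^2+3m(4-m)=12m=6g$.
}\end{exam}

\begin{rem}{\rm
{\bf Multiplicities three and four.} We do not know whether $G$ in
(\ref{identity}) can have a non-linear factor when $m=3$ or $m=4$. Proposition
\ref{inequality} restricts the non-linear part $\Gamma$ of a possible example.
Here $\nu_p=e_p-b_p\ge(m-1)b_p$, so only smooth points of $\Gamma$ with
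$e_p\le4$ contribute positively to (\ref{global}). For $m=3$ each of them
contributes at most $2$ and is a flex by (\ref{localbound}). Hence $\Gamma$
has at least $3g$ flexes and cannot be a conic. For $m=4$ each of them
contributes $1$ and absorbs at least two intersections with the Hessian. Hence
$12g\le3g(g-2)$, that is $g\ge6$.
}\end{rem}

\end{document}
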